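# The number of Gray codes is $(d/e+o(1))^{2^d}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h_d$ be the number of Hamilton cycles of the $d$-dimensional hypercube. The order of growth of $h_d^{1/2^d}$ was known only up to a factor $\log\log d$. We prove that $h_d^{1/2^d}-d/e\to0$. The lower bound treats perfect matchings as subcube partitions, following Alon, Balogh and Potapov, and inserts a sparse family of larger subcubes. The upper bound also yields the term $1/(8d)$ in the conjectured expansion of the dimer constant of $\mathbb Z^d$.

## 1. Introduction

Let $h_d$ be the number of Hamilton cycles of $Q_d$, that is, of cyclic $d$-bit Gray codes. The problem of counting them goes back to Gilbert [7], and Knuth [11, §7.2.1.1] asked for the asymptotic behaviour of $h_d^{1/2^d}$.

Perezhogin and Potapov [14] proved that $h_d^{1/2^d}\ge(1-o(1))\sqrt{d/e}$. The best previous bounds that we know of are due to Feder and Subi [3]:
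$$
(1-o(1))\frac{d\log 2}{e\log\log d}\ \le\ h_d^{1/2^d}\ \le\ \frac de+O(\log d).
$$
The mean-field theory of Orland, Itzykson and De Dominicis [13] predicts the value $d/e$. We prove this prediction with an additive error tending to zero.

**Theorem 1.** As $d\to\infty$,
$$
\frac de-O\big(d^{-1/3}\log^6d\big)\ \le\ h_d^{1/2^d}\ \le\ \frac de+O\big(d^{-1/2}\big).
$$
The same bounds hold for the number of Hamilton paths.

For comparison, the known values of $h_4,h_5,h_6$ (OEIS A066037) give $h_d^{1/2^d}-d/e\approx0.097,\ 0.066,\ 0.044$.

The upper bound needs an improvement of Bregman's inequality. Write $\mathrm{pm}(G)$ for the number of perfect matchings of $G$. Put
$$
S(D)=\frac{(D-1)^{D-1}}{D^{D-2}},\qquad Z_G(z)=\sum_M z^{|V(G)|-2|M|},
$$
where $M$ ranges over all matchings of $G$.

**Theorem 2.** Let $G$ be a $D$-regular bipartite graph on $N$ vertices, with $D$ large. Suppose that, for each $k\le11$, there are at most $CD^{\lfloor k/2\rfloor}$ walks of length $k$ with any given endpoints. Then both $\frac1N\log \mathrm{pm}(G)$ and $\frac1N\log Z_G(1/D)$ equal
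$$\tfrac12\log S(D)+O_C(D^{-3/2}).$$

The hypothesis holds, with an absolute constant $C$, for $Q_d$, for its $(d-1)$-regular subgraphs, and for the tori $\mathbb Z_L^d$ with $L\ge4$ even. Indeed, a coordinate in which the endpoints of a walk agree is used either never or at least twice. In particular, the dimer constant $\lambda_d=\lim_{L\text{ even}}L^{-d}\log\mathrm{pm}(\mathbb Z_L^d)$ satisfies
$$
\lambda_d=\tfrac12\log(2d)-\tfrac12+\frac1{8d}+O(d^{-3/2}).
$$
Minc [12] obtained the first two terms with error $O(\log d/d)$. The third is the first correction in the expansion conjectured by Federbush [4].

**Method.** Alon, Balogh and Potapov [1] regard a perfect matching as a partition of $Q_d$ into subcubes. They plant a sparse random family of squares and count the matchings that complete it by permanent inequalities. We use this idea in two ways. A few larger subcubes turn two perfect matchings into a Hamilton cycle, provided they make the union connected (Lemma 3). Their plant-and-complete count, run as an upper bound, controls the paths in a random pair of matchings (Lemma 7). A reflection inequality then lines up the places where larger subcubes are needed, at negligible cost.

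## 2. Preliminaries

Logarithms are natural and $d$ is sufficiently large. In Sections 2–6 we put
$$N=2^d,\qquad n=N/2,\qquad D=d-1,\qquad \ell=\lceil d^{2/3}\rceil,\qquad \eta=d^{-4/3}.$$
The *direction* of an edge is the coordinate it changes, and $x\oplus i$ is the neighbour of $x$ in direction $i$. We use four published results.

* **Schrijver [15].** A $k$-regular bipartite graph with $n$ vertices in each class has at least $S(k)^n\ge(k/e)^n$ perfect matchings.
* **Bregman [2].** A balanced bipartite graph with degrees $k_v\ge1$ in one class has at most $\prod_v(k_v!)^{1/k_v}$ perfect matchings.
* **Fink [5].** Let $k\ge2$. For every perfect matching $P$ of the complete graph on $V(Q_k)$, there is a perfect matching $R$ of $Q_k$ such that $P\cup R$ is a single cycle through all vertices.
* **Edge isoperimetry [9].** Any $s$ vertices of $Q_d$ span at most $\frac s2\log_2s$ edges.

Since $S(d)S(d-1)=(d-1)^2(1-2/d)^{d-2}$, we have
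$$
\tfrac12\log\big(S(d)S(d-1)\big)=\log\frac de+\sum_{k\ge2}\frac{2^k-k-1}{k(k+1)}\,d^{-k}.\tag{1}
$$

A *double tiling* is a multiset of subcubes of $Q_d$ of positive dimension, called *tiles*, that covers every vertex exactly twice. Its *components* are those of the hypergraph whose edges are the tiles. The next lemma is a variant of the applications of Fink's theorem in [3, 8].

**Lemma 3.** For every connected double tiling, some Hamilton cycle of $Q_d$ contains all its one-dimensional tiles.

*Proof.* Form a multigraph whose nodes are the tiles. For each vertex of $Q_d$, put an edge between the two tiles containing it. This multigraph is connected and has even degrees.

An Euler tour gives a cyclic ordering of $V(Q_d)$ in which each consecutive pair is assigned to a tile containing it. The pairs assigned to a tile $T$ partition $T$.

Process the tiles $T$ of dimension at least two, one at a time. Deleting the pairs assigned to $T$ splits the cycle into paths, whose ends define a perfect matching $P$ of the complete graph on $T$. By Fink's theorem, a perfect matching of the subcube $T$ joins these paths into one cycle. At the end, every consecutive pair is an edge of $Q_d$. ∎

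## 3. A random pair of matchings

Let $\Omega$ be the set of ordered pairs $(M_1,M_2)$ of edge-disjoint perfect matchings of $Q_d$, with the uniform measure. Schrijver's bound and (1) give
$$|\Omega|\ge(d/e)^N.\tag2$$
Put $F=M_1\cup M_2$, and let $c(F)$ be its number of cycles. Let $\sigma_a(x)$ be the direction of the $M_a$-edge at $x$, and write $\sigma=(\sigma_1,\sigma_2)$.

For a decomposition $Q_d=Q_{d-j}\times Q_j$, call the sets $Q_{d-j}\times\{y\}$ *layers*. The *pattern* of layer $y$ is the function $\sigma^y:v\mapsto\sigma(v,y)$. For a set $A$ of patterns, let $A^*$ be the event that every layer has its pattern in $A$. The following is a case of the chessboard estimate [6].

**Lemma 4.** For any sets of patterns $A_y$,
$$\Pr(\sigma^y\in A_y\text{ for all }y)\le\prod_y\Pr(A_y^*)^{2^{-j}}.$$
In particular, $\Pr(A^*)\ge\Pr(\sigma^y\in A)^{2^j}$ for every $y$ and $A$.

*Proof.* Split $Q_d$ into two halves along one of the last $j$ directions. Let $\xi$ record which edges between the halves belong to $M_1$ and which to $M_2$. Let $a_s(\xi)$ count the completions of $\xi$ inside half $s$ that satisfy the constraints on that half. The event has size
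$$\sum_\xi a_0(\xi)a_1(\xi)\le\Big(\sum_\xi a_0(\xi)^2\Big)^{1/2}\Big(\sum_\xi a_1(\xi)^2\Big)^{1/2}.$$
Reflection between the halves preserves directions. So $\sum_\xi a_s(\xi)^2$ counts the pairs satisfying both the constraints of half $s$ and their mirror images.

Repeating this in all $j$ directions proves the first inequality. For the second, leave all layers but one unconstrained. ∎

**Lemma 5.** For every set $E$ of edges, $\Pr(E\subseteq F)\le(15/d)^{|E|}$.

*Proof.* Fix a partition of $E$ into matchings $E_1,E_2$. Apply Lemma 4 with $j=d$ to the event that $E_1\subseteq M_1$ and $E_2\subseteq M_2$.

If a vertex $y$ meets one edge of $E$, then $A_y^*$ determines one of the two matchings, so $|A_y^*|\le d^n$. If $y$ meets two edges, then $|A_y^*|\le1$. By (2), the corresponding factors are at most $e/\sqrt d$ and $e/d$. The probability is therefore at most $(e^2/d)^{|E|}$.

There are at most $2^{|E|}$ partitions, and $2e^2<15$. ∎

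Call a cycle of $Q_d$ *short* if it has at most $d/1000$ edges.

**Lemma 6.**

(a) We have $\sum_{C\text{ short}}|C|(15/d)^{|C|}=O(N/d^2)$. Hence the expected number of vertices on short cycles of $F$ is $O(N/d^2)$.

(b) Consider the short cycles of $Q_d$ that have at most one edge outside $F$, or that have length at least six and at most two edges outside $F$. The expected number of vertices on such cycles is $O(N/d)$.

*Proof.* The edges of a closed walk can be paired by direction. So at most $(td)^{t/2}$ closed walks of length $t$ start at a given vertex.

Put $a_t=(225t/d)^{t/2}$ for even $t$. For $t+2\le d/1000$ we have $a_{t+2}/a_t\le225e/1000<2/3$. Thus, for fixed $r$ and fixed even $t_1$,
$$
N\sum_{\substack{t_1\le t\le d/1000\\ t\text{ even}}}(td)^{t/2}\,t^r\,(15/d)^{t-r}=O(Nd^{\,r-t_1/2}).
$$
Take $(r,t_1)=(0,4),(1,4),(2,6)$ and use Lemma 5. ∎

## 4. Planting and completing

Orient $M_2$ from even to odd vertices and $M_1$ from odd to even vertices. This orients each cycle of $F$.

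Given $M_1$, the matching $M_2$ is a uniform perfect matching of the $D$-regular graph $G=Q_d-M_1$. A *step* starts at an even vertex, follows an edge of $G$, and then follows an edge of $M_1$. A *trajectory* is a sequence of consecutive steps. A *run* is a trajectory that is contained in $F$ and repeats no edge.

The *free walk* chooses each $G$-edge uniformly at random. From a given start, it gives each $t$-step trajectory probability $D^{-t}$.

**Lemma 7.** Fix $M_1$ and $\gamma\in[d^{-1/2},1]$. Declare some trajectories with between $1$ and $d^2$ steps to be *bad*. Suppose that, from every start, the first $t$ steps of the free walk form a bad trajectory with probability at most $p_t$, where
$$\sum_te^{\gamma t}p_t\le1/d.$$
Then, with conditional probability at least $1-e^{-N/d}$, every family of edge-disjoint bad runs has at most $20n\log d/(\gamma^2d)$ steps in total.

*Proof.* We first count completions. Let $E$ be a matching of $G$ with $u$ edges, and let $s(E)$ be the number of edges of $G$ spanned by $V(E)$.

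From $k!\le e\sqrt k\,(k/e)^k$ and $e^x\le1+2x$ on $[0,1]$, we get, for $1\le k\le D$,
$$
(k!)^{1/k}\le\frac{k+2+\log d}{e}\le\frac De\exp\Big(\frac{k-D+2+\log d}{D}\Big).
$$
The degrees $k_v$ of the even vertices of $G-V(E)$ satisfy $\sum_v(D-k_v)=Du-s(E)$. Apply Bregman's bound to $G-V(E)$ and divide by $\mathrm{pm}(G)\ge(D/e)^n$. This gives
$$
\Pr(E\subseteq M_2\mid M_1)\le D^{-u}\exp\Big(\frac{s(E)}D+\frac{2n\log d}d\Big).\tag3
$$
If some $k_v=0$, then (3) is trivial.

Now suppose that $F$ contains edge-disjoint bad runs with $u_0>20n\log d/(\gamma^2d)$ steps in total. Keep each run independently with probability $q=\gamma/2$. Let $E$ be the set of $M_2$-edges of the kept runs, and put $u=|E|$.

Then $\mathbb Eu=qu_0$. Applying edge isoperimetry within each run gives
$$\mathbb E\,s(E)\le qu_0\log_2(2d^2)+q^2Du_0.$$
Hence $\mathbb E[\gamma u-s(E)/D]\ge\gamma^2u_0/5$, and some subfamily satisfies
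$$\gamma u-s(E)/D\ge4n\log d/d.\tag4$$

Consider any fixed family of bad trajectories whose $G$-edges are distinct and form a matching $E$ satisfying (4). By (3), it lies in $F$ with probability at most $(e^\gamma/D)^ue^{-2n\log d/d}$. Write $|B|$ for the number of steps of a trajectory $B$. Summing over all these families gives at most
$$
e^{-2n\log d/d}\prod_{B\text{ bad}}\big(1+(e^\gamma/D)^{|B|}\big)\le e^{-2n\log d/d+n/d}\le e^{-N/d}.\qquad∎
$$

We apply this lemma three times. Its exceptional event contributes negligibly to all the expectations below.

**Lemma 8.** $\Pr\big(c(F)>2\eta N\log^5d\big)\le2\exp(-\eta N\log^5d)$.

*Proof.* By Lemmas 5 and 6(a), the probability that $F$ has at least $s$ short cycles is at most $(O(N/d^2))^s/s!$. For $s=\lceil\eta N\log^5d\rceil$, this is at most $e^{-s}$. Also, at most $\eta N$ cycles have more than $d^{4/3}$ steps.

It remains to count cycles with $t$ steps, where $d/2000<t\le d^{4/3}$. Fix $M_1$ and declare the closed trajectories of these lengths bad. Put $t_0=\lfloor d/2000\rfloor$.

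During its first $t_0$ steps, the free walk stays in the Hamming ball of radius $2t_0$ about its start. The adjacency matrix of this ball is $L+L^{\mathsf T}$, where $L$ records the edges directed towards the centre. The row sums of $L$ are at most $2t_0$ and its column sums are at most $d$. So the adjacency matrix has norm at most $2\sqrt{2t_0d}\le D/2$.

Following $M_1$ only permutes vertices. Each of the first $t_0$ steps therefore multiplies the Euclidean norm of the walk's distribution by at most $1/2$. Later steps are doubly stochastic and do not increase it. Thus we may take $p_t=2^{-t_0}$ for the bad lengths.

Lemma 7 applies with $\gamma=t_0\eta/2=\Theta(d^{-1/3})$, because $d^{4/3}(\sqrt e/2)^{t_0}\le1/d$. With probability at least $1-e^{-N/d}$, these cycles have $O(Nd^{-1/3}\log d)$ steps in total. In that case there are $O(\eta N\log d)$ of them. ∎

Call an edge of $F$ a *repeat* if its direction occurs among the $2\ell$ edges preceding it, or if its cycle has at most $4\ell$ edges.

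**Lemma 9.** The expected number of repeats is $O(Nd^{-1/3}\log d)$.

*Proof.* By Lemma 6(a), we may ignore cycles with at most $4\ell$ edges. Exchanging $M_1$ and $M_2$ and flipping one coordinate preserves both the measure and the orientation rule. So it suffices to bound the number $\rho$ of remaining repeats in $M_2$.

For a trajectory with $2\ell$ steps, let $X$ count its $G$-edges whose direction occurred earlier in the trajectory. In the free walk, each step contributes to $X$ with conditional probability at most $4\ell/D$. Hence $\mathbb Ee^X\le e^{14\ell^2/D}$.

Call the trajectory bad if $X\ge20\ell^2/D$. Then we may take $p_{2\ell}=e^{-6\ell^2/D}$, and Lemma 7 applies with $\gamma=\ell/D$. Outside the exceptional event, a maximal edge-disjoint family of bad runs has $u=O(Nd^{-1/3}\log d)$ steps. Each of its members shares an edge with fewer than $4\ell$ runs of the same length. So there are at most $2u$ bad runs altogether.

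Each repeat counted by $\rho$ contributes to $X$ for at least $\ell$ runs. Therefore $\ell\rho\le20n\ell^2/D+4u\ell$, as required. ∎

Call an even vertex $x$ *switchable* if it has a neighbour $y$ with $\sigma_1(y)=\sigma_2(x)$. A run with $\ell$ steps is *poor* if fewer than $\ell/1000$ of its steps start at switchable vertices.

**Lemma 10.** The maximum number of edge-disjoint poor runs has expectation $O(N\log d/(d\ell))$.

*Proof.* The $d$ neighbours of an even vertex $x$ lie on $d$ distinct $M_1$-edges. By Lemma 5, these edges use at most $d/100+1$ directions with probability at most
$$2^d(d/100+1)^d(15/d)^d=O(0.3^d).$$
So with probability $1-O(0.6^d)$ this happens for no $x$. Fix such an $M_1$.

Let $X$ count those of the first $\ell$ steps of the free walk whose $G$-edge has a direction used by $M_1$ at a neighbour of the step's start. Each step contributes with conditional probability at least $1/100$. Thus $\mathbb Ee^{-X}\le e^{-0.006\ell}$, and $\Pr(X<\ell/1000)\le e^{-0.005\ell}$. Apply Lemma 7 with $\gamma=0.001$. ∎

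## 5. Connecting a layer with squares

From now on, let $j=\lceil\log_2d\rceil+1$ and $m=d-j$, and write $Q_d=Q_m\times Q_j$. Edges inside layers are *horizontal*, and all other edges are *vertical*.

A *switch* is a two-dimensional subcube with one side in $M_1$ and the opposite side in $M_2$. Its other two sides cannot lie in $F$. Its *support* is the set of six vertices covered by the three $M_2$-edges that meet it.

A *switch system* is a family of switches with pairwise disjoint supports, each support lying in a single layer. Its *clusters* are the components of the spanning graph formed by the horizontal edges of $F$ and the sides of its switches.

**Proposition 11.** One can choose a switch system for each $(M_1,M_2)$ so that the expected number of clusters is $O(\eta N\log^2d)$.

*Proof.* **Segments.** Delete the vertical edges from $F$, and call the resulting components *segments*. The expected number of vertical edges of $F$ is $jN/d$. By Lemma 8, the expected number of segments is $O(jN/d)$.

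Call a segment *small* if it has at most $2\ell$ vertices. The expected number of small segments that are cycles is $O(N/d^2)$. Every other small segment is followed in $F$ by a vertical edge $f$, and one of the $2\ell$ edges before $f$ is also vertical.

By symmetry, we may compute the expected number of such $f$ by choosing the $j$ vertical directions uniformly and independently of $F$. A repeat then qualifies with probability at most $j/d$. Any other edge qualifies with probability at most $2\ell(j/d)^2$. Lemma 9 gives
$$\mathbb E[\text{number of small segments}]=O(\eta N\log^2d).\tag5$$

**Pieces.** Cut every segment into vertex-disjoint directed paths with at most $2\ell$ vertices, called *pieces*. A piece is *full* if it has $2\ell$ vertices and starts at an even vertex. We can do this so that each segment has at most two pieces that are not full, and each segment that is not small has a full piece.

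The number $p$ of pieces satisfies $\mathbb Ep=O(N/\ell)$. Adding the next $M_1$-edge to each full piece gives edge-disjoint runs with $\ell$ steps.

**Candidates.** For each switchable $x$, choose a neighbour $x^*$ with $\sigma_1(x^*)=\sigma_2(x)$. The $M_2$-edge at $x$ and the $M_1$-edge at $x^*$ form a switch $T_x$. Put $k=\lceil\log d\rceil$. *Discard* $x$ in each of the following cases.

1. *The support of $T_x$ does not lie in one layer.* The four $F$-edges defining the support are determined by $x$ and four directions, at least one of them vertical. By Lemma 5, the expected number of such $x$ is at most $N\cdot4jd^3(15/d)^4=O(jN/d)$.

2. *At least $k$ vertices chose $x^*$.* Then $k$ neighbours of $x^*$ have $M_2$-edges in the same direction. For a given odd vertex, this has probability at most $d\binom dk(15/d)^k\le d^{-2}$. So the expected number of such $x$ is $O(N/d)$.

3. *The vertices $x$ and $x^*$ lie in the same piece.* Then $x$ lies on a short cycle with one edge outside $F$.

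4. *The vertex $x^*$ lies in a different piece $P'$, and at least two earlier vertices of the piece of $x$ also chose vertices of $P'$.* Let $v$ be the earliest of them. The path from $v$ to $x$ has at least four edges. Together with $xx^*$, a path in $P'$, and $v^*v$, it forms a short cycle of length at least six with two edges outside $F$.

Lemma 6(b) handles cases 3 and 4. In total, the expected number of discarded vertices is $O(jN/d)$.

Every vertex $v$ lies in the support of $T_x$ for at most $2k+1$ undiscarded $x$. Indeed, the $M_2$-edge at $v$ either is a side of $T_x$, which determines $x$, or meets the $M_1$-side of $T_x$, which leaves two choices for $x^*$.

**The system.** Take a maximal set $X$ of undiscarded switchable vertices such that:

* the switches $T_x$, $x\in X$, have disjoint supports;
* the pairs (piece of $x$, piece of $x^*$), $x\in X$, form a forest on the set of pieces.

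These switches form our system, and $|X|\le p$. Call an undiscarded switchable $x$ *blocked* if the support of $T_x$ meets a support in the system. At most $6(2k+1)p$ vertices are blocked. Thus the number $b$ of discarded or blocked vertices satisfies $\mathbb Eb=O(N\log d/\ell)$.

If a switchable $x$ is neither discarded nor blocked, then maximality puts $x$ and $x^*$ in the same cluster. Consequently, every cluster contains at least one of the following:

* a small segment;
* a full piece whose run is poor;
* at least $\ell/2000$ discarded or blocked vertices;
* at least $\ell/4000$ pieces.

To see this, suppose that the first three fail. Then some full piece in the cluster has at least $\ell/2000$ switchable vertices that are neither discarded nor blocked. By rules 3 and 4, their chosen neighbours lie in at least $\ell/4000$ pieces, all in the same cluster.

By (5) and Lemma 10, the expected number of clusters is at most
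$$
O(\eta N\log^2d)+O\Big(\frac{N\log d}{d\ell}\Big)+O\Big(\frac{\mathbb Eb+\mathbb Ep}{\ell}\Big)=O(\eta N\log^2d).\qquad∎
$$

## 6. Proof of the lower bound

### Anchors

Identify a layer with $Q_m$. A nonempty set $W\subseteq Q_m$ is an *anchor* for the layer if the following hold.

* **(A1)** $W$ induces a connected subgraph of $Q_m$.
* **(A2)** No $M_2$-edge inside the layer has exactly one end in $W$.
* **(A3)** The layer contains pairwise vertex-disjoint switches, all disjoint from $W$, such that every vertex of the layer can reach $W$ along horizontal $F$-edges and sides of these switches.

Whether $W$ is an anchor depends only on the pattern of the layer.

By Proposition 11, averaging and Markov's inequality, some fixed layer $y_0$ has $O(\eta2^m\log^2d)$ clusters with probability at least $1/2$. When this happens, we construct a small anchor for it.

Choose one vertex from each cluster of the layer. Join each chosen vertex by a shortest path to a fixed subcube of $Q_m$ of codimension $\lceil2\log_2d\rceil$. These paths and the subcube form a connected set $W_0$ that meets every cluster of the layer and has size $O(\eta2^m\log^3d)$.

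Partition the layer into the supports of the switch system, the remaining horizontal $M_2$-edges, and single vertices. Each part is connected in $Q_m$ and has at most six vertices. Let $W$ be the union of the parts that meet $W_0$.

Then (A1) and (A2) hold, and each switch of the system lies inside $W$ or is disjoint from it. To check (A3), follow a path within a cluster towards $W_0$ and stop at its first vertex in $W$. This path uses no side of a switch inside $W$.

So, with probability at least $1/2$, layer $y_0$ has an anchor of size at most $w=\lceil C\eta2^m\log^3d\rceil$, where $C$ is an absolute constant.

### The same anchor in every layer

The number of pairs $(W,\sigma^{y_0}|_W)$ with $|W|\le w$ is at most
$$\sum_{s\le w}\binom{d^22^m}{s}=\exp(O(w\log d)).$$
Choose the most likely pair $(W,\tau)$ produced by the construction above. Let $A$ be the set of patterns that have $W$ as an anchor and restrict to $\tau$ on $W$. Then $\Pr(\sigma^{y_0}\in A)\ge\exp(-O(w\log d))$. Lemma 4 gives
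$$\Pr(A^*)\ge\exp(-O(\eta N\log^4d)).$$

Let $\Omega'$ consist of the pairs in $A^*$ with $c(F)\le2\eta N\log^5d$. The failure probability in Lemma 8 is $o(\Pr(A^*))$. By (2),
$$|\Omega'|\ge(d/e)^N\exp(-O(\eta N\log^4d)).\tag6$$

### Inserting the subcubes

Fix $(M_1,M_2)\in\Omega'$, and put $\widehat W=W\times Q_j$. Start with the double tiling whose tiles are the edges of $F$, and modify it in three stages.

**Stage 1.** For $v\in W$, the direction $i=\sigma_1(v,y)$ does not depend on $y$. If $i$ is horizontal, then $\{v,v\oplus i\}\times Q_j$ is partitioned by $M_1$-edges. If $i$ is vertical, the same is true of $\{v\}\times Q_j$. Any two subcubes arising in this way are equal or disjoint. Replace the $M_1$-edges in each of them by the subcube itself.

Now each column $\{v\}\times Q_j$ with $v\in W$ lies inside one tile.

**Stage 2.** By (A2), the $M_2$-edges meeting $\widehat W$ partition $\widehat W$. We replace them by another partition of $\widehat W$.

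Let $g_1,\dots,g_{2^{j-1}}$ be a perfect matching of $Q_j$, and note that $2^{j-1}\ge m$. For every edge $\{v,v\oplus i\}$ of $Q_m$ inside $W$, use the square $\{v,v\oplus i\}\times g_i$. These squares are pairwise disjoint. Cover the rest of $\widehat W$ by edges of the form $\{v\}\times g_i$.

By (A1) and Stage 1, all of $\widehat W$ now lies in one component. The two ends of any $F$-edge therefore still lie in a common component. In particular, there are at most $c(F)$ components.

**Stage 3.** Consider the switches supplied by (A3) in all the layers. They avoid $\widehat W$, so the two $F$-sides of each are still tiles. Replacing these two sides by the square preserves the double tiling.

By (A3), doing this for all the switches would make the tiling connected. Make only those replacements that join two current components. Fewer than $c(F)$ replacements then give a connected double tiling.

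Lemma 3 now yields a Hamilton cycle $H$ with
$$|F\setminus H|\le2|\widehat W|+2c(F)=O(\eta N\log^5d).$$

### Counting

Both $F$ and $H$ have $N$ edges, so $|F\triangle H|=O(\eta N\log^5d)$. Since $Q_d$ has $dn$ edges, a given $H$ arises from at most $\exp(O(\eta N\log^6d))$ graphs $F$. Each $F$ arises from at most $2^{c(F)}$ pairs in $\Omega'$. By (6),
$$h_d\ge(d/e)^N\exp(-O(\eta N\log^6d)).$$
Taking $N$-th roots proves the lower bound of Theorem 1. It also holds for Hamilton paths, since deleting an edge from distinct Hamilton cycles gives distinct paths. ∎

## 7. Proof of the upper bound

### Proof of Theorem 2

In this section $G$, $D$ and $N$ are as in Theorem 2, and implied constants may depend on $C$. We use the recursion for $Z_G$ along self-avoiding paths, which goes back to Heilmann and Lieb [10] and underlies Godsil's path tree. We compare its solution with the solution on the $D$-regular tree.

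**The regular tree.** For $z\ge0$, define $g>0$ and $a$ by
$$zg+(D-1)g^2=1,\qquad a=\frac1{z+Dg}=\frac g{1+g^2}.$$
Then $a\le g\le\min\{1/z,(D-1)^{-1/2}\}$. Put
$$\Phi(z)=\log(z+Dg)-\tfrac D2\log(1+g^2).$$
The partial derivative of this expression with respect to $g$ vanishes, so $\Phi'(z)=a$. Also $\Phi(0)=\frac12\log S(D)$, and $\Phi(z)-\log z\to0$ as $z\to\infty$.

**The path recursion.** Fix $z\ge1/D$ and a vertex $v$. Consider all self-avoiding paths $\pi$ from $v$, including the trivial path $o$. Write $|\pi|$ for the number of edges of $\pi$, and $\pi^-$ for $\pi$ without its last vertex. On real functions of these paths, define
$$(Kf)(\pi)=\sum_{\pi':\,(\pi')^-=\pi}f(\pi')-f(\pi^-),$$
omitting the last term when $\pi=o$. The matrix $K$ is skew-symmetric, so $\|(z+K)^{-1}\|\le1/z$.

Put $\phi(\pi)=Z_{G-V(\pi)}(z)/Z_G(z)$. The identity $Z_H=zZ_{H-x}+\sum_{y\sim x}Z_{H-x-y}$, valid for any graph $H$ and vertex $x$, gives
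$$(z+K)\phi=\delta_o.$$

Put $\psi(\pi)=ag^{|\pi|}$. Let $b(\pi)$ be the number of vertices of $\pi$ adjacent to its last vertex, other than the preceding one. A nontrivial path has $D-1-b(\pi)$ extensions. Therefore
$$(z+K)\psi=\delta_o-r,\qquad r(\pi)=b(\pi)\,a\,g^{|\pi|+1}.$$
It follows that $\|\phi-\psi\|\le\|r\|/z$.

The function $\tilde\phi(\pi)=(-1)^{|\pi|}\phi(\pi)$ satisfies $(z-K)\tilde\phi=\delta_o$. Hence
$$\phi(o)-a=\langle\tilde\phi,(z+K)(\phi-\psi)\rangle=\langle\tilde\phi,r\rangle.$$
Since $\phi,r\ge0$, we obtain
$$|\phi(o)-a|\le\langle\phi,r\rangle\le\langle\psi,r\rangle+\|r\|^2/z.\tag7$$

**The error term.** Let $x_0,x_1,\dots$ be the non-backtracking random walk from $v$. Given its past, the walk is at any specified vertex $k\le11$ steps later with probability $O(D^{-\lceil k/2\rceil})$, by the hypothesis on $G$.

For $3\le s\le t$, let $I_s$ indicate that $x_t$ is adjacent to $x_{t-s}$. Taking $k=\min(s,11)$ shows that $\mathbb EI_s=O(D^{-1})$ for all such $s$, and $\mathbb EI_s=O(D^{-5})$ for $s\ge11$. For $t\le D^2$, Minkowski's inequality gives
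$$\mathbb E\Big(\sum_sI_s\Big)^2=O(1/D).$$

Since $G$ has no triangles, $b=\sum_sI_s$ whenever the walk is self-avoiding. Thus
$$\sum_{|\pi|=t}b(\pi)^2\le2(D-1)^t\beta_t,$$
where $\beta_t=O(1/D)$ for $t\le D^2$ and $\beta_t\le D^2$ for all $t$.

Put $q=(D-1)g^2=1-zg$. The quantity $zg$ increases with $z$, so $zg\ge\frac12D^{-3/2}$. Hence $q^{D^2}\le e^{-\sqrt D/2}$, and
$$\sum_tq^t\beta_t=O\Big(\frac1{Dzg}\Big).$$
Using $b\le b^2$ and $a\le g$ in (7), we get
$$
|\phi(o)-a|\le\Big(2g^3+\frac{2g^4}z\Big)\sum_tq^t\beta_t
=O\Big(\frac{g^2}{Dz}+\frac{g^3}{Dz^2}\Big).\tag8
$$

**Integration.** We have $Z_G'=\sum_vZ_{G-v}$. So the derivative of $\frac1N\log Z_G(z)-\Phi(z)$ is the average of $\phi(o)-a$ over $v$. This function tends to $0$ as $z\to\infty$.

Since $g\le\min\{1/z,(D-1)^{-1/2}\}$, the two terms in (8) have integrals $O(D^{-2}\log D)$ and $O(D^{-3/2})$ over $[1/D,\infty)$. Also $0\le\Phi(1/D)-\Phi(0)=O(D^{-3/2})$. Therefore
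$$\tfrac1N\log Z_G(1/D)=\tfrac12\log S(D)+O(D^{-3/2}).$$
Finally, $S(D)^{N/2}\le\mathrm{pm}(G)\le Z_G(1/D)$, the first inequality being Schrijver's. This proves Theorem 2. ∎

### Completion of the proof of Theorem 1

A Hamilton path of $Q_d$ is the union of a perfect matching $M_1$ and a matching of $G=Q_d-M_1$ that misses exactly two vertices. Given $M_1$, the second matching has at most $(d-1)^2Z_G(1/(d-1))$ choices.

Apply Theorem 2 to $Q_d$ and to each such $G$, and then use (1). The number of Hamilton paths, and hence also $h_d$, is at most
$$
d^2\big(S(d)S(d-1)\big)^{2^{d-1}}\exp\big(O(2^dd^{-3/2})\big)=\Big(\frac de+O(d^{-1/2})\Big)^{2^d}.\qquad∎
$$
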